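\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cdeg}{\operatorname{cdeg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\MM}{\operatorname{MM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Shortest Even Cycles in Subcubic Time and\\ Exact Matchings in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{shortest even cycle} problem, we are given a \emph{directed} graph with $n$ nodes and integer weights from $[0,W]$, and we ask for the least weight of a simple cycle with an even number of edges. In the \emph{exact matching} problem, the graph is undirected and we ask for a perfect matching of a prescribed weight.

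Our main result is a Monte Carlo algorithm that computes the weight of a shortest even cycle in $\Ot(Wn^{2.66})$ time. To our knowledge, this is the first truly subcubic algorithm, even for unweighted graphs. The first polynomial bound was $\Ot(n^{3+\omega})$ [Bj\"orklund, Husfeldt and Kaski STOC'22]. That approach interpolates a polynomial of degree $n$ from the values of a matrix function, so it stays at least cubic however quickly a single value is computed. We instead express the answer as a quadratic sum over the inverse of a polynomial matrix. As in the adjoint oracle of [van den Brand and Saranurak FOCS'19], the inverse is held in logarithmically many pieces whose dimension halves as their degree doubles. Our pieces are added rather than multiplied, which lets us evaluate the sum without computing its terms.

Our second result constructs an exact matching in $\Ot(Wn^\omega)$ time. Up to logarithmic factors, this answers a question of [Sato and Yamaguchi 2025], whose construction takes $O(n^{\omega+1})$ field operations for $W=1$. The algorithm builds the kernel basis decomposition of a matrix while that matrix is being updated.
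\end{abstract}

\section{Introduction}
\label{sec:intro}

In the \emph{shortest even cycle} problem, the input is a directed graph with $n$ nodes and integer edge weights from $[0,W]$, where $W\ge1$. A cycle is \emph{even} if it is simple and has an even number of edges. The task is to compute the least weight of an even cycle. In the \emph{exact matching} problem, the input is an undirected graph with such weights and an integer $k$. The task is to output a perfect matching of weight exactly $k$.

Without the side constraints, both problems can be solved in matrix multiplication time for small weights \cite{IR78,CGS15}. With the constraints, the known algorithms work with a matrix of polynomials and are slower by a factor of at least $n$. Van den Brand and Saranurak \cite{BS19} met a similar obstacle for sensitive distance oracles: the adjoint of a polynomial matrix has about $n^3$ coefficients. They avoided it by keeping the adjoint implicit, using the \emph{kernel basis decomposition} of \cite{JV05,ZLS15}. We develop their idea to obtain subcubic algorithms for both problems.

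\paragraph{Shortest even cycle.}
A shortest odd closed walk is always a simple cycle. A shortest even closed walk may consist of two odd cycles, so searching for walks does not work. In unweighted undirected graphs, Yuster and Zwick \cite{YZ97} nevertheless solve the problem in $O(n^2)$ time. In directed graphs, even deciding whether an even cycle exists was open for more than two decades. It was solved by McCuaig \cite{McC04} and by Robertson, Seymour and Thomas \cite{RST99}, the latter in $O(n^3)$ time.

Bj\"orklund, Husfeldt and Kaski \cite{BHK22} gave the first polynomial algorithm for the length of a shortest even cycle. It is randomized and takes $\Ot(n^{3+\omega})$ time on unweighted graphs. It computes the sum, over all odd permutations, of the corresponding products of entries of a polynomial matrix. Chen, Cui, Li, Miao and Wang \cite{CCL26} recently studied the fast computation of such sums in characteristic two, with the same application.

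Faster evaluation alone has a limit. The sum is a polynomial of degree $n$, and interpolation or power series arithmetic pays this degree as a factor. If one evaluation is as fast as a determinant, the total is $\Ot(n^{\omega+1})$, which is cubic even for $\omega=2$. We know of no earlier truly subcubic algorithm, and we give one here.

\begin{theorem}\label{thm:even}
There is a Monte Carlo algorithm that, given a directed graph with $n$ nodes and integer weights from $[0,W]$, returns the weight of a shortest even cycle, or $\infty$ if there is none, in $\Ot(Wn^{\eta})$ time. Here
\[
\eta:=\min_{0\le\rho\le1}\ \max\{\,1-\rho+\omega(\rho),\ \omega(1+\rho)\,\}<2.66,
\]
and $\omega(\rho)$ is the exponent of multiplying an $n\times n^\rho$ matrix by an $n^\rho\times n$ matrix.
\end{theorem}

The returned value is never too small, and it is correct with probability at least $1-n^{-c}$ for any chosen constant $c$. Square matrix multiplication alone gives $\eta\le\omega+(3-\omega)/(4-\omega)$. So any bound $\omega<3$ makes the algorithm truly subcubic, and $\omega=2$ would give $\eta\le2.5$.

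Like the main theorem of \cite{BHK22}, Theorem~\ref{thm:even} returns the weight and not the cycle. We do not know how to construct the cycle in subcubic time, nor how to reach the exponent $\omega$.

\paragraph{Exact matching.}
Papadimitriou and Yannakakis \cite{PY82} introduced this problem for weights $0$ and $1$. Mulmuley, Vazirani and Vazirani \cite{MVV87} solved it in randomized polynomial time. Sato and Yamaguchi \cite{SY25} decide whether a solution exists in $O(n^\omega)$ field operations, but in the worst case they need $O(n^{\omega+1})$ operations to construct one. They ask for a faster construction and name three targets \cite[Section~3.2]{SY25}: $O(n^{\omega+1})$ for all $k$ together, $O(n^\omega)$ for one $k$, and $O(n^\omega)$ for all $k$ together. We reach the first two up to logarithmic factors.

\begin{theorem}\label{thm:exact}
There is a Monte Carlo algorithm that, given an undirected graph with $n$ nodes, integer weights from $[0,W]$ and an integer $k$, returns a perfect matching of weight exactly $k$ or reports that none exists. It takes $\Ot(Wn^\omega)$ time and is correct with high probability.
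\end{theorem}

\subsection{Technical overview}
\label{sec:overview}

\paragraph{From cycles to an inverse.}
For an $n\times n$ matrix $A$, let
\[
\odd(A):=\sum_{\sigma\text{ odd}}\ \prod_{j=1}^n A_{j,\sigma(j)},
\]
where the sum is over the odd permutations of $\{1,\dots,n\}$. Every odd permutation has an even cycle, and an even cycle together with fixed points is an odd permutation. So if $A$ has a non-zero constant term at each diagonal position and a random multiple of $X^{w}$ for each edge of weight $w$, then the lowest degree in $\odd(A)$ is the answer \cite{VY89,BHK22}.

We never compute $\odd(A)$. The lowest degree does not change if we divide by $\det(A)$ and then differentiate the coefficients in a random direction. In characteristic two, this derivative has a short formula. Its proof is in Appendix~\ref{app:identity}.

\begin{lemma}\label{lem:identity}
Let $K$ be a field of characteristic two with a derivation $z\mapsto z'$, applied to matrices entrywise. Let $A\in K^{n\times n}$ be non-singular and $B:=A^{-1}$. Then
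\begin{equation}\label{eq:identity}
\left(\frac{\odd(A)}{\det(A)}\right)'
=\sum_{j,k}A'_{j,k}\,B_{k,j}+\sum_{j,k}(A_{j,k})^2\,B_{k,j}\,(BA'B)_{k,j}.
\end{equation}
\end{lemma}

Both $B$ and $BA'B$ are blocks of one inverse, because in characteristic two
\begin{equation}\label{eq:block}
M:=\begin{pmatrix}A&A'\\0&A\end{pmatrix}
\qquad\text{satisfies}\qquad
M^{-1}=\begin{pmatrix}B&BA'B\\0&B\end{pmatrix}.
\end{equation}

\paragraph{Warm up: cubic time.}
A matrix of degree $d$ can be inverted in $\Ot(dn^3)$ operations \cite{ZLS15}, so \eqref{eq:identity} can be evaluated in that time. An oracle for single entries of the inverse cannot improve on this. There are $n^2$ terms, and each has about $dn$ coefficients. We need a representation that lets us handle many terms together.

\paragraph{Key technique: layers.}
The kernel basis decomposition writes $M^{-1}$ as a \emph{product} of logarithmically many factors. From one factor to the next, the block size halves and the degree doubles. Products do not combine well with the entrywise multiplication in \eqref{eq:identity}, but sums do. We therefore write $M^{-1}$ as a \emph{sum} with the same trade-off. Apart from a scalar denominator, each summand is a \emph{layer} $UV$, where $U$ is $n\times r$, $V$ is $r\times n$, and both have degree $O(dn/r)$. We construct the layers for the following matrices.

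\begin{definition}\label{def:good}
Let $M\in\F[X]^{N\times N}$ have degree at most $d$, and let $b,c\in\F^N$. The triple $(M,b,c)$ is \emph{good} if $\deg\det(M)=dN$ and $c^\top\adj(M)\,b$ is coprime to $\det(M)$.
\end{definition}

The last sum in \eqref{eq:identity} is bilinear in $B$ and $BA'B$, so it is enough to treat one pair of layers. If either layer has large $r$, then its degree is small and we can multiply it out. If both have small $r$, then their entrywise product still has small rank, and we keep it in factored form. Balancing the two cases gives the next theorem.

\begin{theorem}\label{thm:sum}
Let $(M,b,c)$ be a good triple of degree $d\ge1$ and dimension $N=O(n)$. Let each of $P$ and $Q$ be a specified $n\times n$ submatrix of $M^{-1}$ or the all-ones matrix. Given the triple and a matrix $D\in\F[X]^{n\times n}$ of degree $O(d)$, we can compute the rational function
\[
\sum_{j,k}D_{j,k}\,P_{k,j}\,Q_{k,j}
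\]
deterministically in $\Ot(dn^\eta)$ operations.
\end{theorem}

\paragraph{Updating during the decomposition.}
To construct an exact matching, we repeatedly try to delete half of the edges at a node. Each attempt is a rank-two update, and a determinant tells us whether a solution survives. We know in advance which updates will be tried, but not which will be accepted. The following theorem handles a whole sequence of attempts at the cost of one determinant.

\begin{theorem}\label{thm:update}
Let $A,\hat A\in\F[X]^{N\times N}$ have degree at most $d$, where $d\ge1$, $N$ is even and $\det(A)\ne0$. There is a deterministic data structure that does the following for $i=1,\dots,N/2$, in $\Ot(dN^\omega)$ operations in total:
\begin{enumerate}
\item It returns the determinant that the current $A$ would have if its rows $2i-1$ and $2i$ were replaced by those of $\hat A$.
\item It is then told whether to make this replacement. Replacing is allowed only if the returned determinant is non-zero.
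\end{enumerate}
\end{theorem}

The static decomposition splits the rows into two halves, computes a kernel basis of each half, and recurses. We postpone the kernel basis of the upper half until all decisions in that half have been made.

\subsection{Comparison with previous works}

\paragraph{Previous implicit inverses.}
The adjoint oracle of \cite{BS19} answers queries for single entries, whereas we need one sum over all entries. Our layers start from two of its vector queries. That two vectors determine the adjoint modulo the determinant is the rank-one case of Storjohann's outer product adjoint formula \cite{Sto15}.

Karczmarz and Sankowski \cite{KS23} use the related Frobenius form of a randomized adjacency matrix. They extract its first $h$ powers from a product with inner dimension $n/h$ and degree $O(h)$. The same trade-off appears for distances in the oracle of Yuster and Zwick \cite{YZ05}. For us it matters that the layers add up to the inverse exactly, since discarding coefficients of a product would destroy its low rank. We achieve this with the dyadic splitting known from on-line multiplication \cite{FS74}.

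\paragraph{Previous permanent algorithms.}
The proof of Lemma~\ref{lem:identity} pairs up the terms of a matrix with two equal rows. This step comes from Valiant's algorithm for the permanent modulo powers of two \cite{Val79} and is also used in \cite{BH19,BHK22}. Those algorithms apply it along a sequence of row eliminations. After differentiating, all row operations refer to the same matrix, so one inverse is enough.

\paragraph{Previous matching algorithms.}
Mucha and Sankowski \cite{MS04} and Harvey \cite{Har09} construct ordinary perfect matchings in $O(n^\omega)$ operations by delaying updates to an inverse. Over polynomials, their methods lose the degree of the inverse as a factor. Theorem~\ref{thm:update} follows their divide-and-conquer pattern, with kernel bases in place of submatrices of the inverse. Deleting a group of edges at one node is also the basic step of the self-reduction in \cite{SY25}.

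\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:oracles} proves the algebraic Theorems~\ref{thm:sum} and~\ref{thm:update}. Section~\ref{sec:graphs} derives Theorems~\ref{thm:even} and~\ref{thm:exact} from them, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Complexity Measures}
Algebraic statements count operations in a field $\F$. The graph algorithms use a field of characteristic two with $(nW)^{O(1)}$ elements, in which an operation takes $\Ot(1)$ time. The notation $\Ot$ hides factors polylogarithmic in the dimensions and degrees.

\paragraph{Notation}
We write $\I$ for the identity matrix, $e_u$ for a unit vector, $\mathbf 1$ for the all-ones vector, and $A_I$ for the rows of $A$ with indices in $I$. The degree of a polynomial matrix is the largest degree of an entry. For a polynomial $f$, the coefficient of $X^i$ is $[X^i]f$, and $\ord(f)$ is the least $i$ for which it is non-zero. We set $\ord(0)=\infty$ and $\ord(f/g)=\ord(f)-\ord(g)$.

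\paragraph{Matrix Multiplication}
Let $\MM(a,b,c)$ be the cost of multiplying an $a\times b$ matrix by a $b\times c$ matrix. Both $\MM(n,n^\rho,n)$ and $\MM(n,n,n^\rho)$ are $O(n^{\omega(\rho)})$, and $\omega=\omega(1)$. As is customary, we omit an arbitrarily small constant from these exponents. The function $\omega(\cdot)$ is convex and non-decreasing. Over every field, Le Gall and Urrutia \cite{LU18} show
\[
\omega(0.35)\le2.002,\qquad \omega(1.3)\le2.622,\qquad \omega(1.4)\le2.709.
\]
For $\rho=0.343$ this gives $1-\rho+\omega(\rho)\le2.659$ and $\omega(1+\rho)\le2.6595$, so $\eta<2.66$. Cutting into square blocks gives $\omega(\rho)\le2+(\omega-2)\rho$ and $\omega(1+\rho)\le\omega+\rho$. With $\rho=(3-\omega)/(4-\omega)$, these yield the other bound on $\eta$ in Section~\ref{sec:intro}.

\paragraph{Polynomial Operations}
For polynomials of degree $h$, multiplication, division with remainder, modular inversion, and expanding a quotient to $O(h)$ terms all take $\Ot(h)$ operations \cite{GG13}. Multiplying an $a\times b$ matrix by a $b\times c$ matrix, both of degree less than $h$, takes $\Ot(h\MM(a,b,c))$ operations. To \emph{cut} a matrix $U$ into pieces of length $h$ means to write $U=\sum_iX^{ih}U_i$ with $\deg(U_i)<h$. A product $EU$ is then obtained from $E\,[U_0,U_1,\dots]$ by shifts and additions.

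We also use the Schwartz--Zippel lemma: a non-zero polynomial of total degree $g$ vanishes at a uniformly random point over a finite field $\F$ with probability at most $g/|\F|$.

\paragraph{Adjoint of a Matrix}
For non-singular $M$ we have $\adj(M)=\det(M)M^{-1}$. Let $M^{ij,kl}$ be $M$ without rows $i\ne j$ and columns $k\ne l$. Jacobi's identity states that
\begin{equation}\label{eq:jacobi}
\adj(M)_{k,i}\adj(M)_{l,j}-\adj(M)_{l,i}\adj(M)_{k,j}=\pm\det(M)\det(M^{ij,kl}).
\end{equation}

\begin{lemma}[{\cite[Theorem 1.7]{BS19}, after \cite{ZLS15}; \cite[Theorem 1.1]{LNZ17}}]\label{lem:oracle}
Let $M\in\F[X]^{N\times N}$ be non-singular of degree at most $d$, where $d\ge1$. In $\Ot(dN^\omega)$ operations we can compute $\det(M)$ and a data structure that returns $c^\top\adj(M)$ in $\Ot(dN^2)$ operations, for any vector $c$ of degree at most $d$.
\end{lemma}

\paragraph{Kernel Bases}
For $s\in\N^r$ and a polynomial matrix $K$ with $r$ rows, define the shifted column degrees $\cdeg_s(K)_j:=\max_i(s_i+\deg K_{i,j})$. If column $i$ of $C$ has degree at most $s_i$ for every $i$, then column $j$ of $CK$ has degree at most $\cdeg_s(K)_j$.

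\begin{lemma}[{\cite{ZLS12}; see \cite[Theorems 2.1 and 2.5, proof of Proposition 3.3]{LNZ17}}]\label{lem:kernel}
Let $r$ be even, let $\xi\ge r$, and let $s\in\N^r$ have sum at most $\xi$. Let $C\in\F[X]^{(r/2)\times r}$ have full row rank and column degrees bounded by $s$. In $\Ot(r^{\omega-1}\xi)$ operations we can compute $K\in\F[X]^{r\times(r/2)}$ of rank $r/2$ with $CK=0$ and $\sum_j\cdeg_s(K)_j\le\xi$. Within the same bound we can compute $\tilde CK$ for any $\tilde C\in\F[X]^{(r/2)\times r}$ with column degrees bounded by $s$.
\end{lemma}

\section{Adjoint and Determinant Oracles}
\label{sec:oracles}

We first construct the layers and then use them to prove Theorem~\ref{thm:sum}. The last subsection, which is independent of the other two, proves Theorem~\ref{thm:update}.

\subsection{Splitting the Inverse into Layers}

\begin{definition}
Fix $n$ and $d$. A \emph{layer} of \emph{width} $r$, where $1\le r=O(n)$, consists of $U\in\F[X]^{n\times r}$ and $V\in\F[X]^{r\times n}$ of degree $O(dn/r)$, and a non-zero $g\in\F[X]$ of degree $O(dn)$. It represents the matrix $UV/g$.
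\end{definition}

All hidden constants in this definition will be absolute. The idea of the construction is that the inverse is a rank-one matrix minus the polynomial part of that matrix. The polynomial part is a convolution over a triangle of index pairs. We tile the triangle with squares, and all squares of one size form one layer.

\begin{lemma}\label{lem:layers}
Given a good triple $(M,b,c)$ of degree $d\ge1$ and dimension $N$, we can write $M^{-1}$ as a sum of $O(\log(2dN))$ layers in $\Ot(dN^\omega)$ operations.
\end{lemma}

\begin{proof}
Let $\delta:=\det(M)$ and $\gamma:=c^\top\adj(M)\,b$. Define
\[
u:=\adj(M)\,b,\qquad v^\top:=\gamma^{-1}c^\top\adj(M)\bmod\delta .
\]
Lemma~\ref{lem:oracle}, applied to $M$ and $M^\top$, gives $\delta$, $u$ and $v$ in $\Ot(dN^\omega)$ operations. The entries of $u$ and $v$ have degree less than $dN=\deg\delta$.

\paragraph{The rank-one part}
By \eqref{eq:jacobi}, for all indices $i,j,k,l$ we have
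\[
\adj(M)_{k,j}\adj(M)_{l,i}\equiv\adj(M)_{k,i}\adj(M)_{l,j}\pmod\delta .
\]
(If $i=j$ or $k=l$, the two sides are equal.) Multiply by $c_lb_i$, sum over $l$ and $i$, and divide by $\gamma$. This gives $\adj(M)_{k,j}\equiv u_kv_j\pmod\delta$. Since $\deg\adj(M)\le d(N-1)<\deg\delta$, the entry $\adj(M)_{k,j}$ is the remainder of $u_kv_j$ on division by $\delta$. Let $R_{k,j}$ be the quotient. Then
\begin{equation}\label{eq:outer}
M^{-1}=uv^\top/\delta-R .
\end{equation}
The first term is a layer of width $1$.

\paragraph{The polynomial part}
Let $\Delta$ be the power of two with $dN\le\Delta<2dN$. Expand
\[
u_k/\delta=\sum_{s\ge0}u_{k,s}X^{-s-1},\qquad v_j=\sum_{0\le t<\Delta}v_{j,t}X^t .
\]
All coefficients $u_{k,s}$ with $s<\Delta$ can be computed in $\Ot(dN^2)$ operations. The quotient $R_{k,j}$ consists of the terms of $(u_k/\delta)v_j$ with non-negative exponent, so
\[
R_{k,j}=\sum_{0\le s<t<\Delta}u_{k,s}\,v_{j,t}\,X^{t-s-1}.
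\]
For $s<t$, consider the smallest dyadic interval containing both. It has the form $[p-h,p+h)$, where $h<\Delta$ is a power of two and $p<\Delta$ is an odd multiple of $h$. This is the only such pair $(h,p)$ with $p-h\le s<p\le t<p+h$. Moreover, $X^{t-s-1}=X^{p-1-s}X^{t-p}$. Hence $R=\sum_hU^{(h)}V^{(h)}$, where
\[
U^{(h)}_{k,p}:=\sum_{i=0}^{h-1}u_{k,p-1-i}X^i,\qquad
V^{(h)}_{p,j}:=\sum_{i=0}^{h-1}v_{j,p+i}X^i,
\]
and $p$ ranges over the $r:=\Delta/(2h)$ odd multiples of $h$ below $\Delta$. These matrices are obtained by copying coefficients.

For $h>d$ we have $r<N$, and the degrees are less than $h<dN/r$. So $-U^{(h)}V^{(h)}$ is a layer of width $r$. For $h\le d$ we multiply the two factors, in $\Ot(h\cdot(d/h)N^\omega)=\Ot(dN^\omega)$ operations. The sum $R_0$ of these products has degree less than $2d$, so $-R_0\cdot\I$ is a layer of width $N$. Together with \eqref{eq:outer}, this proves the lemma.
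\end{proof}

\subsection{Summing over Pairs of Layers}

The next lemma contains the two methods from the overview. Both bounds depend only on the larger of the two widths.

\begin{lemma}\label{lem:pair}
Let $(U,V,g)$ and $(\bar U,\bar V,\bar g)$ be layers of widths $r\ge\bar r$, and let $D\in\F[X]^{n\times n}$ have degree $O(d)$. The polynomial
\[
S:=\sum_{j,k}D_{j,k}\,(UV)_{k,j}\,(\bar U\bar V)_{k,j}
\]
can be computed within either of the following numbers of operations:
\[
\text{(a)}\quad\Ot\Big(\frac{dn}{r}\big(\MM(n,r,n)+\MM(n,n,r)\big)\Big),
\qquad\qquad
\text{(b)}\quad\Ot\big(d\,\MM(n,n,nr)\big).
\]
\end{lemma}

\begin{proof}
(a) Let $h:=\lceil dn/r\rceil$. Since $r=O(n)$, we have $h=O(dn/r)$ and $d=O(h)$. Compute $UV$ in $\Ot(h\MM(n,r,n))$ operations. Then compute the matrix $E$ with $E_{j,k}:=D_{j,k}(UV)_{k,j}$ in $\Ot(hn^2)$ operations. It has degree $O(h)$, and
\[
S=\tr(\bar VE\bar U).
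\]
The matrix $\bar U$ has $\bar r$ columns and degree $O(dn/\bar r)$. Cutting it into pieces of length $h$ gives $O(r/\bar r)$ pieces, hence $O(r)$ columns in total. So $E\bar U$ takes $\Ot(h\MM(n,n,r))$ operations. The trace needs $n\bar r$ further products of degree $O(dn/\bar r)$. They cost $\Ot(dn^2)$, which is within the bound.

(b) Define an $n\times r\bar r$ matrix $Y$ and an $r\bar r\times n$ matrix $Z$ by
\[
Y_{k,(p,q)}:=U_{k,p}\bar U_{k,q},\qquad Z_{(p,q),j}:=V_{p,j}\bar V_{q,j}.
\]
Then $(YZ)_{k,j}=(UV)_{k,j}(\bar U\bar V)_{k,j}$, and therefore
\[
S=\tr(ZDY).
\]
Both matrices have degree $O(dn/\bar r)$, so forming them costs $\Ot(nr\bar r\cdot dn/\bar r)=\Ot(dn^2r)$. Cutting $Y$ into pieces of length $d$ gives $O(r\bar r\cdot n/\bar r)=O(nr)$ columns. So $DY$ takes $\Ot(d\,\MM(n,n,nr))$ operations. The trace costs another $\Ot(dn^2r)$. Finally, $n^2r=O(\MM(n,n,nr))$.
\end{proof}

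\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Apply Lemma~\ref{lem:layers} to $M$. Selecting rows of each $U$ and columns of each $V$ writes any $n\times n$ submatrix of $M^{-1}$ as a sum of layers. The all-ones matrix is itself a layer of width $1$. The required sum is thus the sum of $S/(g\bar g)$ over $\Ot(1)$ pairs of layers, with $S$ as in Lemma~\ref{lem:pair}. Since $S$ is symmetric in the two layers, we may assume $r\ge\bar r$.

Let $\rho$ attain the minimum in the definition of $\eta$. If $r\le n^\rho$, method (b) costs $\Ot(dn^{\omega(1+\rho)})$. If $r>n^\rho$, we use method (a) and split the dimension $r$ into $O(r/n^\rho)$ blocks. The cost is
\[
\Ot\Big(\frac{dn}{r}\cdot\frac{r}{n^\rho}\cdot n^{\omega(\rho)}\Big)=\Ot\big(dn^{1-\rho+\omega(\rho)}\big).
\]
Adding the $\Ot(1)$ fractions, each of degree $O(dn)$, costs $\Ot(dn)$. Constructing the layers costs $\Ot(dn^\omega)$, and $\omega\le\omega(1+\rho)\le\eta$.
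\end{proof}

\subsection{Kernel Basis Decomposition under Updates}

\begin{proof}[Proof of Theorem~\ref{thm:update}]
Pad $A$ and $\hat A$ with an identity block so that $N$ is a power of two. The added rows are never replaced. We compute $\det(A)$ by Lemma~\ref{lem:oracle} and keep it up to date. Throughout, $A$ denotes the current matrix, which is always non-singular.

\paragraph{Invariant}
A recursive call handles an interval $I$ of $r\ge2$ rows, where $r$ is a power of two. It receives $C,\hat C\in\F[X]^{r\times r}$ and $s\in\N^r$ such that:
\begin{enumerate}
\item[(i)] some $K\in\F[X]^{N\times r}$ of rank $r$ is annihilated by all rows of $A$ outside $I$, and satisfies $C=A_IK$ and $\hat C=\hat A_IK$;
\item[(ii)] the column degrees of $C$ and $\hat C$ are bounded by $s$, and $\sum_js_j\le dN$.
\end{enumerate}
The matrix $K$ is used only in the analysis. The first call has $C=A$, $\hat C=\hat A$, $K=\I$ and $s=(d,\dots,d)$.

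Extend $K$ to a non-singular matrix $[K,K^*]$ over $\F(X)$. Let $\tilde A$ be any matrix that agrees with $A$ outside the rows $I$. Up to the order of its rows, $\tilde A[K,K^*]$ is block triangular. One diagonal block is $\tilde A_IK$, and the other does not depend on $\tilde A_I$. Hence
\begin{equation}\label{eq:ratio}
\det(\tilde A)=\lambda\det(\tilde A_IK)
\end{equation}
for some $\lambda\in\F(X)$ that is independent of $\tilde A_I$. Taking $\tilde A=A$ shows that $C$ is non-singular.

\paragraph{Two rows}
If $r=2$, we return $\det(A)\det(\hat C)/\det(C)$, which is correct by \eqref{eq:ratio}. If the replacement is accepted, this becomes the stored determinant. The cost is $\Ot(dN)$.

\paragraph{More rows}
Otherwise, split $I$ into halves $I_1,I_2$. Let $C_1,C_2$ and $\hat C_1,\hat C_2$ be the corresponding halves of $C$ and $\hat C$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:kernel} to $C_2$ to get $K_1$. Recurse on $I_1$ with $C_1K_1$, $\hat C_1K_1$ and $\cdeg_s(K_1)$.
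\item For each row replaced during that call, copy the corresponding row of $\hat C_1$ into $C_1$. This restores (i) and (ii) for $I$ with the same $K$ and $s$. In particular, the new $C$ is non-singular.
\item Apply Lemma~\ref{lem:kernel} to the new $C_1$ to get $K_2$. Recurse on $I_2$ with $C_2K_2$, $\hat C_2K_2$ and $\cdeg_s(K_2)$.
\end{enumerate}
The lemma applies because both halves of a non-singular matrix have full row rank. The two calls satisfy (i) with $KK_1$ and $KK_2$, respectively. They satisfy (ii) by the degree bound of the lemma with $\xi=dN$.

\paragraph{Complexity}
There are $N/r$ calls of size $r$. Each costs $\Ot(r^{\omega-1}dN)$ apart from its recursive calls. So each of the $\log N$ levels costs $\Ot(dN^2r^{\omega-2})\le\Ot(dN^\omega)$.
\end{proof}

\section{Shortest Even Cycles and Exact Matchings}
\label{sec:graphs}

We now apply the results of Section~\ref{sec:oracles} to graphs. In this section $\F$ has characteristic two and $\Theta(Wn^{c+3})$ elements, with a sufficiently large hidden constant, where $n^{-c}$ is the permitted error probability.

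\subsection{Shortest even cycle}

We delete loops and keep only a lightest edge from $j$ to $k$ for each ordered pair $(j,k)$. Let $w_{j,k}$ be its weight. Let $L$ be the weight of a shortest even cycle, with $L=\infty$ if there is none. For a tuple $t$ consisting of indeterminates $y_j,z_j$ for the nodes and $a_{j,k}$ for the edges, define
\[
A(t)_{j,k}:=\begin{cases}
y_j+z_jX^W&\text{if }j=k,\\
a_{j,k}X^{w_{j,k}}&\text{if $(j,k)$ is an edge},\\
0&\text{otherwise.}
\end{cases}
\]
The terms $z_jX^W$ serve only to make the matrix in \eqref{eq:block} good.

Let $\tau$ be a second tuple of indeterminates of the same shape as $t$. On $\F(t,\tau,X)$ we use the derivation $f':=\sum_i\tau_i\,\partial f/\partial t_i$. Since $A(t)$ is linear in $t$, we have $A(t)'=A(\tau)$. Put
\[
q:=\odd(A(t))/\det(A(t)).
\]

\begin{lemma}\label{lem:order}
We have $\ord(q')=L$.
\end{lemma}

\begin{proof}
Expand $\odd(A(t))$ and $\det(A(t))$. A term is given by a permutation, all of whose non-trivial cycles are cycles of the graph, and a choice of $y_j$ or $z_jX^W$ at each fixed point $j$. Different terms have different multilinear monomials in $t$, so nothing cancels.

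An odd permutation has a cycle with an even number of nodes. So if $L=\infty$, then $q=0$ and we are done. Otherwise, every term of $\odd(A(t))$ has degree at least $L$ in $X$, because the weights are non-negative. A shortest even cycle, with $y_j$ chosen at all other nodes, gives a term of degree exactly $L$.

Let $f:=[X^L]\odd(A(t))$ and $g:=[X^0]\det(A(t))$. Both are non-zero and multilinear. The monomial $\prod_jy_j$ occurs in $g$ and not in $f$, so $f/g$ is not constant. The power series of $q$ starts with $(f/g)X^L$, and the derivation acts on each coefficient separately. It therefore suffices to show that some partial derivative of $f/g$ is non-zero.

Write $f/g=f_1/g_1$ in lowest terms. As divisors of multilinear polynomials, $f_1$ and $g_1$ are multilinear. Let $\partial$ be the derivative with respect to a variable that occurs in one of them. If $\partial(f_1/g_1)=0$, then $g_1\partial f_1=f_1\partial g_1$. By coprimality, $f_1$ divides $\partial f_1$ and $g_1$ divides $\partial g_1$. Comparing degrees gives $\partial f_1=\partial g_1=0$. For multilinear polynomials this means that the variable occurs in neither, a contradiction.
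\end{proof}

From now on we substitute independent uniformly random elements of $\F$ for $t$ and $\tau$. We write $A$ and $A'$ for the resulting values of $A(t)$ and $A(\tau)$.

\begin{lemma}\label{lem:good}
Let $M$ be as in \eqref{eq:block}, and let $b:=\binom{0}{\mathbf 1}$ and $c:=\binom{\mathbf 1}{0}$. With probability $1-O(Wn^2)/|\F|$, we have $\ord\det(A)=0$ and the triple $(M,b,c)$ is good for $d=W$.
\end{lemma}

\begin{proof}
The coefficients of $X^0$ and $X^{nW}$ in $\det(A(t))$ have degree $n$ in $t$. They are non-zero, since they contain $\prod_jy_j$ and $\prod_jz_j$, respectively. If neither vanishes at the random point, then $\ord\det(A)=0$, and $\det(M)=\det(A)^2$ has degree $2nW$, as required.

By \eqref{eq:block},
\[
\gamma:=c^\top\adj(M)\,b=\mathbf 1^\top\adj(A)\,A'\adj(A)\,\mathbf 1 .
\]
Before the substitution, form the resultant of $\det(A)$ and $\gamma$ with respect to $X$, with formal degrees $nW$ and $2nW$. It is a polynomial in $(t,\tau)$ of total degree at most $4Wn^2$. Wherever it is non-zero, $\gamma$ is coprime to $\det(A)$ and hence to $\det(M)$.

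To see that the resultant is not identically zero, choose distinct $\beta_1,\dots,\beta_n\in\F$. Take the point $(t,\tau)$ at which $A=\diag(\beta_j+X^W)$ and $A'=\I$. There,
\[
\det(A)=\prod_j(\beta_j+X^W),\qquad \gamma=\sum_j\prod_{i\ne j}(\beta_i+X^W)^2 .
\]
Modulo $\beta_j+X^W$, the polynomial $\gamma$ equals the non-zero constant $\prod_{i\ne j}(\beta_i+\beta_j)^2$. So the two polynomials are coprime. As $\det(A)$ has its full formal degree, the resultant is non-zero at this point. The claim now follows from the Schwartz--Zippel lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We describe the algorithm and then bound its error.

\paragraph{Algorithm}
Sample $A$ and $A'$. Check the conditions of Lemma~\ref{lem:good} using Lemma~\ref{lem:oracle} and one gcd computation, and return $\infty$ if they fail. Otherwise, let $B=A^{-1}$ and compute the right-hand side of \eqref{eq:identity} by two applications of Theorem~\ref{thm:sum} to $M$:
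\begin{itemize}
\item one with $D=A'$, $P=B$ and $Q$ the all-ones matrix;
\item one with $D_{j,k}=(A_{j,k})^2$, $P=B$ and $Q=BA'B$.
\end{itemize}
Return the order of the sum of the two results. The total time is $\Ot(Wn^\eta)$.

\paragraph{Correctness}
By the quotient rule, $\Phi:=\det(A(t))^2q'$ is a polynomial in $t$, $\tau$ and $X$. Its total degree in $(t,\tau)$ is at most $2n$. By Lemma~\ref{lem:order}, $\ord(\Phi)=L$.

Multiplying \eqref{eq:identity} by $\det(A(t))^3$ turns it into an identity of polynomials, so it survives the substitution. Hence the computed rational function is the substituted $\Phi$ divided by $\det(A)^2$, and the denominator has order $0$. The output is therefore at least $L$. For finite $L$ it equals $L$ unless $[X^L]\Phi$ vanishes at the random point, which has probability at most $2n/|\F|$. Together with Lemma~\ref{lem:good}, the error probability is $O(Wn^2)/|\F|\le n^{-c}$.
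\end{proof}

\subsection{Exact matching}

Let the graph be simple, with nodes $1,\dots,n$. We may assume that $n$ is even. Give each edge $f$, of weight $w_f$, an indeterminate $t_f$. For a set $E$ of edges, the weighted Tutte matrix in characteristic two is
\[
T(E):=\sum_{f=\{u,v\}\in E}t_fX^{w_f}\big(e_ue_v^\top+e_ve_u^\top\big).
\]
Its determinant is the square of its Pfaffian, and the Pfaffian is the sum of $\prod_{f\in H}t_fX^{w_f}$ over the perfect matchings $H\subseteq E$ (see, e.g., \cite[Section~2]{SY25}). Squaring is additive in characteristic two, so
\begin{equation}\label{eq:tutte}
[X^{2k}]\det T(E)=\sum_{H}\ \prod_{f\in H}t_f^2,
\end{equation}
where $H$ ranges over the perfect matchings of weight $k$ in $E$. We call these matchings \emph{solutions}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We first give a deterministic procedure that uses exact tests for the existence of a solution. We then implement the tests.

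\paragraph{Deleting edges}
If the input has no solution, report this. Otherwise, say that each edge is \emph{owned} by its smaller endpoint, and perform $\lceil\log_2n\rceil+1$ rounds. At the start of a round, each node splits the remaining edges that it owns into two groups whose sizes differ by at most one. We then go through the non-empty groups in a fixed order. A group is deleted if a solution remains without it.

Suppose a group survives the round. Then it met every solution at the time of its test, so it meets every solution at the end of the round. A matching contains at most one edge owned by a given node, so at most one of the two groups of that node survives. After $\lceil\log_2n\rceil$ rounds, each node therefore owns at most one edge. In the last round every group is a single edge. Afterwards every remaining edge lies in every remaining solution, and a solution exists. So the remaining edges form a solution.

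\paragraph{Random tests}
Substitute independent random elements of $\F$ for the $t_f$, once at the start, and answer each test by checking whether \eqref{eq:tutte} is non-zero. The deterministic procedure tests $O(n\log n)$ edge sets, and these do not depend on the random values. For each of them, \eqref{eq:tutte} has degree at most $n$. So with probability $1-O(n^2\log n)/|\F|$ all of these tests are answered correctly, and the randomized run coincides with the deterministic one. The first test takes $\Ot(Wn^\omega)$ operations. Indeed, evaluating at $X=1$ first shows, with high probability, whether $T(E)$ is non-singular, and then Lemma~\ref{lem:oracle} applies.

\paragraph{Implementing a round}
Let $E$ be the edge set at the start of a round. There are at most $2n$ groups. For a group $G$ with owner $u$, let $z_G:=\sum_{f=\{u,v\}\in G}t_fX^{w_f}e_v$. The group contributes $e_uz_G^\top+z_Ge_u^\top$ to $T(E)$. Let $U$ have the two columns $e_u,z_G$ for each group, and let $V$ have the two columns $z_G,e_u$. Then $T(E)=UV^\top$. Define
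\[
A:=\begin{pmatrix}0&U\\V^\top&\I\end{pmatrix},\qquad
\hat A:=\begin{pmatrix}0&U\\0&\I\end{pmatrix}.
\]
Taking the Schur complement of $\I$ gives $\det(A)=\det(UV^\top)$. This is non-zero because $E$ passed a test. Replacing the two rows of a group by those of $\hat A$ sets its two columns of $V$ to zero, which deletes the group.

Now apply Theorem~\ref{thm:update}. Decline the replacements of the first $n$ rows. Accept each later replacement exactly when the returned determinant has a non-zero coefficient at $X^{2k}$. The matrices have dimension at most $5n$ and degree at most $W$. So one round, and hence the whole algorithm, takes $\Ot(Wn^\omega)$ time.
\end{proof}

\section{Open Problems}
\label{sec:open}

Can the weight of a shortest even cycle be computed in $\Ot(Wn^\omega)$ time? A smaller exponent would also improve triangle detection. To see this, take four copies of the node set, join consecutive copies according to the edges, and join each node of the last copy to its own first copy. The result has a cycle of length four exactly when the original graph has a triangle.

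Theorem~\ref{thm:even} gives a cycle through $O(n\log n)$ calls, by repeatedly halving the outgoing edges of each node. A subcubic construction would follow from a version of Theorem~\ref{thm:sum} that supports the updates of Theorem~\ref{thm:update}. We also leave open whether Theorem~\ref{thm:sum} holds for all non-singular matrices, which would allow negative edge weights.

For exact matching, the strongest target of \cite{SY25} remains open: to construct solutions for all feasible weights together in matrix multiplication time.

\begin{thebibliography}{MVV87}
\small

\bibitem[BH19]{BH19}
A.~Bj\"orklund and T.~Husfeldt. Shortest two disjoint paths in polynomial time. \emph{SIAM J. Comput.}, 48, 2019.

\bibitem[BHK22]{BHK22}
A.~Bj\"orklund, T.~Husfeldt and P.~Kaski. The shortest even cycle problem is tractable. In \emph{STOC}, 2022. arXiv:2111.02992.

\bibitem[BS19]{BS19}
J.~van den Brand and T.~Saranurak. Sensitive distance and reachability oracles for large batch updates. In \emph{FOCS}, 2019. arXiv:1907.07982.

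\bibitem[CCL+26]{CCL26}
B.~Chen, B.~Cui, H.~Li, X.~Miao and H.~Wang. Fast odd-permutation sums in characteristic two and shortest even directed cycles. arXiv:2609.12021, 2026.

\bibitem[CGS15]{CGS15}
M.~Cygan, H.~N. Gabow and P.~Sankowski. Algorithmic applications of Baur--Strassen's theorem: shortest cycles, diameter, and matchings. \emph{J. ACM}, 62, 2015.

\bibitem[FS74]{FS74}
M.~J. Fischer and L.~J. Stockmeyer. Fast on-line integer multiplication. \emph{J. Comput. Syst. Sci.}, 9, 1974.

\bibitem[GG13]{GG13}
J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

\bibitem[Har09]{Har09}
N.~J.~A. Harvey. Algebraic algorithms for matching and matroid problems. \emph{SIAM J. Comput.}, 39, 2009.

\bibitem[IR78]{IR78}
A.~Itai and M.~Rodeh. Finding a minimum circuit in a graph. \emph{SIAM J. Comput.}, 7, 1978.

\bibitem[JV05]{JV05}
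C.-P. Jeannerod and G.~Villard. Essentially optimal computation of the inverse of generic polynomial matrices. \emph{J. Complexity}, 21, 2005.

\bibitem[KS23]{KS23}
A.~Karczmarz and P.~Sankowski. Sensitivity and dynamic distance oracles via generic matrices and Frobenius form. In \emph{FOCS}, 2023. arXiv:2308.08870.

\bibitem[LNZ17]{LNZ17}
G.~Labahn, V.~Neiger and W.~Zhou. Fast, deterministic computation of the Hermite normal form and determinant of a polynomial matrix. \emph{J. Complexity}, 42, 2017. arXiv:1607.04176.

\bibitem[LU18]{LU18}
F.~Le Gall and F.~Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith--Winograd tensor. In \emph{SODA}, 2018.

\bibitem[McC04]{McC04}
W.~McCuaig. P\'olya's permanent problem. \emph{Electron. J. Combin.}, 11, 2004.

\bibitem[MS04]{MS04}
M.~Mucha and P.~Sankowski. Maximum matchings via Gaussian elimination. In \emph{FOCS}, 2004.

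\bibitem[MVV87]{MVV87}
K.~Mulmuley, U.~V. Vazirani and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7, 1987.

\bibitem[PY82]{PY82}
C.~H. Papadimitriou and M.~Yannakakis. The complexity of restricted spanning tree problems. \emph{J. ACM}, 29, 1982.

\bibitem[RST99]{RST99}
N.~Robertson, P.~D. Seymour and R.~Thomas. Permanents, Pfaffian orientations, and even directed circuits. \emph{Ann. of Math.}, 150, 1999.

\bibitem[Sto15]{Sto15}
A.~Storjohann. On the complexity of inverting integer and polynomial matrices. \emph{Comput. Complexity}, 24, 2015.

\bibitem[SY25]{SY25}
R.~Sato and Y.~Yamaguchi. Exact matching in matrix multiplication time. arXiv:2508.04081, 2025.

\bibitem[Val79]{Val79}
L.~G. Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.}, 8, 1979.

\bibitem[VY89]{VY89}
V.~V. Vazirani and M.~Yannakakis. Pfaffian orientations, 0--1 permanents, and even cycles in directed graphs. \emph{Discrete Appl. Math.}, 25, 1989.

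\bibitem[YZ97]{YZ97}
R.~Yuster and U.~Zwick. Finding even cycles even faster. \emph{SIAM J. Discrete Math.}, 10, 1997.

\bibitem[YZ05]{YZ05}
R.~Yuster and U.~Zwick. Answering distance queries in directed graphs using fast matrix multiplication. In \emph{FOCS}, 2005.

\bibitem[ZLS12]{ZLS12}
W.~Zhou, G.~Labahn and A.~Storjohann. Computing minimal nullspace bases. In \emph{ISSAC}, 2012.

\bibitem[ZLS15]{ZLS15}
W.~Zhou, G.~Labahn and A.~Storjohann. A deterministic algorithm for inverting a polynomial matrix. \emph{J. Complexity}, 31, 2015.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:identity}}
\label{app:identity}

\begin{proof}
Let $\Lambda:=A'B$, so that $A'=\Lambda A$. Write $A^{i\leftarrow j}$ for $A$ with row $i$ replaced by row $j$. Both $\odd$ and $\det$ are linear in each row, so the product rule gives
\[
\odd(A)'=\sum_{i,j}\Lambda_{i,j}\odd(A^{i\leftarrow j}),\qquad
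\det(A)'=\tr(\Lambda)\det(A).
\]
The terms with $i=j$ in the first sum add up to $\tr(\Lambda)\odd(A)$. They cancel in the quotient rule, which leaves
\begin{equation}\label{eq:offdiag}
\left(\frac{\odd(A)}{\det(A)}\right)'=\sum_{i\ne j}\Lambda_{i,j}\,\frac{\odd(A^{i\leftarrow j})}{\det(A)}.
\end{equation}

Fix $i\ne j$. Pair each permutation $\sigma$ with the one obtained by exchanging $\sigma(i)$ and $\sigma(j)$. Exactly one permutation in each pair is odd. Both give the same product of entries of $A^{i\leftarrow j}$, because rows $i$ and $j$ of this matrix are equal. So $\odd(A^{i\leftarrow j})$ is the sum of these products over all $\sigma$ with $\sigma(i)<\sigma(j)$. Permanent and determinant agree in characteristic two, hence
\[
\odd(A^{i\leftarrow j})=\sum_{k<l}A_{j,k}A_{j,l}\det(A^{ij,kl}).
\]
By \eqref{eq:jacobi}, $\det(A^{ij,kl})=\det(A)(B_{k,i}B_{l,j}+B_{l,i}B_{k,j})$. Define $\theta_{i,j}:=\sum_k(A_{j,k})^2B_{k,i}B_{k,j}$. Then
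\[
\frac{\odd(A^{i\leftarrow j})}{\det(A)}
=\sum_{k\ne l}A_{j,k}B_{k,i}\,A_{j,l}B_{l,j}
=(AB)_{j,i}(AB)_{j,j}+\theta_{i,j}
=\theta_{i,j},
\]
since $(AB)_{j,i}=0$.

For $i=j$, the same definition gives $\theta_{j,j}=\big(\sum_kA_{j,k}B_{k,j}\big)^2=1$. So \eqref{eq:offdiag} equals
\[
\tr(\Lambda)+\sum_{i,j}\Lambda_{i,j}\theta_{i,j}
=\tr(A'B)+\sum_{j,k}(A_{j,k})^2B_{k,j}\sum_iB_{k,i}\Lambda_{i,j}.
\]
The innermost sum is $(BA'B)_{k,j}$, which proves \eqref{eq:identity}.
\end{proof}

\end{document}
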